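\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\lVert #1\rVert_2}
\newcommand{\op}[1]{\lVert #1\rVert}

\begin{document}

\title{An exact fluctuation relation for quantum power measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Work obtained by monitoring the power supplied to a quantum system does not obey the
Jarzynski equality. Venkatesh, Watanabe and Talkner showed that it obeys
$\av{e^{-\beta(w-\Delta F)}}\geq1$ in the Zeno limit, where the measurement halts the
dynamics. We construct a power meter that leaves the system free to evolve and gives this
inequality for every protocol. It is a single pointer whose initial state depends only on
the temperature. The excess over unity is found exactly: it is a mean square distance
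between the power measurement and the two energy measurement approach (TEMA). As a result,
forward and backward data enclose the free energy difference, and the width of the enclosing
interval bounds both the violation of the Crooks relation and the distance from the TEMA
statistics at the resolution of the pointer. For a protocol of fixed shape and duration
$\tau$, the width is at most of order $\tau^{-2}$, with a constant independent of the
undriven Hamiltonian, its gaps and its dimension. We also determine all arrays of linearly
coupled pointers for which the calibrated inequality always holds. Their backaction must be
constant in time and follow one particular distribution. Weak continuous monitoring
described by a stochastic master equation violates the inequality at every measurement
strength.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a system that starts in equilibrium at inverse temperature $\beta$ and is driven by
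a protocol $\Lambda=\{H(t)\,|\,0\leq t\leq\tau\}$. The probability density function (pdf) of
the work is tied to that of the time-reversed protocol $\bar\Lambda$ by the Crooks relation
\cite{Crooks},
\begin{equation}
e^{-\beta(w-\Delta F)}\,p_\Lambda(w)=p_{\bar\Lambda}(-w), \label{eq:crooks}
\end{equation}
whose integral is the Jarzynski equality \cite{Jarzynski},
\begin{equation}
\av{e^{-\beta(w-\Delta F)}}=1. \label{eq:jarz}
\end{equation}
We write $Z_t=\Tr e^{-\beta H(t)}$, $\rho_t=e^{-\beta H(t)}/Z_t$ and
$e^{-\beta\Delta F}=Z_\tau/Z_0$. For quantum systems both relations hold in the two energy
measurement approach (TEMA), in which work is the difference between the outcomes of
projective measurements of $H(\tau)$ and $H(0)$ \cite{KurchanTasaki,Review}. Classical
experiments integrate the supplied power instead. This needs access only to the coordinate
on which the force acts, and so it yields $\Delta F$ when the Hamiltonian is unknown.

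Venkatesh, Watanabe and Talkner \cite{VWT} examined the quantum version of this procedure
for $H(t)=H_0+\lambda(t)X$. In the limit of frequent projective measurements of $X$ they
obtained
\begin{equation}
\av{e^{-\beta w}}=\Tr e^{-\beta[\lambda(\tau)-\lambda(0)]X}\rho_0\;\geq\;e^{-\beta\Delta F}
\label{eq:zeno}
\end{equation}
from the Golden-Thompson inequality \cite{GT}. The system is then frozen, so slower driving
does not improve the bound. For weak continuous measurements with $[H_0,X]\neq0$ their
results were numerical, and in general differed qualitatively from the TEMA statistics.

The same inequality has since appeared for other definitions of work. Miller and Anders
\cite{Miller} derived it for histories of the unobserved power, which carry
quasi-probabilities. It holds for the Heisenberg operator of the energy change
\cite{Allahverdyan,Elouard}, for which Cepollaro \emph{et al.}\ \cite{Cepollaro} gave the
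correction in closed form, and for all schemes that reproduce the mean energy change in
every state \cite{Rubino}. Requiring the equality (\ref{eq:jarz}) of one scheme at all
temperatures essentially leads back to TEMA \cite{Hovhannisyan}. Exact relations are also
known when the classical drive is replaced by a quantum agent \cite{CohenImry,Aberg}.
Closest in aim to the present work, Beyer, Luoma and Strunz \cite{BLS,BS} bounded $\Delta F$
for an unknown Hamiltonian. Their work values are expectation values over many runs,
conditioned on a decomposition of the initial state. The existence of an operational
Crooks-type relation is posed as an open question in \cite{BS}.

Here we keep the classical drive and the single-run power measurement of \cite{VWT}, and
change the detector. One pointer is coupled to the power during the whole protocol and read
at the end. Meters of this kind are familiar from counting statistics \cite{Nazarov} and
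finite-time measurements \cite{Sokolovski}, and were proposed by Thingna and Talkner as a
way to reduce backaction \cite{Thingna}. The new ingredient is the pointer state. Its choice
is suggested by the multivariate Golden-Thompson inequality of Sutter, Berta and Tomamichel
\cite{SBT}, although our derivation does not use that inequality.

In section \ref{sec:meter} we define the meter and derive the main result, the exact
relation (\ref{eq:main}). It contains (\ref{eq:zeno}) as the case of a sudden quench. In
section \ref{sec:tema} we show that its remainder controls the full work distribution, bound
the remainder in terms of the protocol alone, and consider the Landau-Zener problem. In
section \ref{sec:general} we characterize the detectors for which the inequality holds.
Section \ref{sec:conclusion} concludes, and two appendices contain technical steps.

\section{Power measurement with a single pointer}\label{sec:meter}

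We set $\hbar=1$. The Hilbert space of the system has finite but arbitrary dimension, and
$H(t)$ is continuous and piecewise twice continuously differentiable. We denote the operator
norm by $\op{A}$ and put $\hs{A}^2=\Tr A^\dagger A$.

A von Neumann pointer with position $Q$, momentum $P$ and no Hamiltonian of its own is
coupled to the power operator $\dot H(t)$:
\begin{equation}
H_{\mathrm{tot}}(t)=H(t)+P\,\dot H(t). \label{eq:coupling}
\end{equation}
Then $\dot Q=\dot H$, so the pointer integrates the power. For $H=H_0+\lambda X$ the
coupling is $\dot\lambda PX$ and does not involve $H_0$. The work $w$ is the result of
measuring $Q$ at time $\tau$.

Since $P$ is conserved, the joint evolution is $U_P$, where $U_\zeta=U_\zeta(\tau,0)$ and
\begin{equation}
i\partial_tU_\zeta(t,t')=\bigl[H(t)+\zeta\dot H(t)\bigr]U_\zeta(t,t'),\qquad
U_\zeta(t',t')=1. \label{eq:U}
\end{equation}
We allow complex $\zeta$. The Dyson series shows that $U_\zeta$ is entire, and the
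anti-hermitian part of the generator gives
\begin{equation}
\op{U_\zeta(t,t')}\leq e^{\ell\,|\mathrm{Im}\,\zeta|},\qquad
\ell=\int_0^\tau dt\,\op{\dot H(t)}. \label{eq:Ubound}
\end{equation}
The unmonitored propagator is $U\equiv U_0$.

Let the system start in $\rho_0$ and the pointer in
$\psi(q)=(2\pi)^{-1/2}\int du\,e^{iuq}\phi(u)$. The pdf of the power-based work is
\begin{equation}
p_\Lambda(w)=\hs{M(w)\rho_0^{1/2}}^2,\qquad
M(w)=\int\frac{du}{\sqrt{2\pi}}\,e^{iuw}\phi(u)\,U_u. \label{eq:pdf}
\end{equation}
We choose
\begin{equation}
\phi(u)=\sqrt{\frac{\pi}{2\beta}}\,\exp\left[-\int_0^\infty\frac{dk}{k}\,
\frac{\cosh(\beta k/4)-\cos\bigl(k(u+i\beta/4)\bigr)}{\sinh(\beta k/2)\cosh(\beta k/4)}\right].
\label{eq:phi}
\end{equation}
With the abbreviation $u_-=u-i\beta/2$, this state has the properties
\begin{gather}
|\phi(u)|^2=|\phi(u_-)|^2=\mu(u)\equiv\frac{\pi}{2\beta\cosh^2(\pi u/\beta)},
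\label{eq:mu}\\
\psi(-q)=e^{-\beta q/2}\,\psi(q), \label{eq:sym}
\end{gather}
which are verified in appendix \ref{app:pointer}. The density $\mu$ is normalized. By
(\ref{eq:sym}), the pointer noise itself obeys the Crooks relation with $\Delta F=0$, so no
calibration factor will be needed. The noise has a mean between $0$ and $2/\beta$ and a
standard deviation below $2.1/\beta$.

Multiplying $M(w)$ by $e^{-\beta w/2}$ replaces $\phi(u)U_u$ in (\ref{eq:pdf}) by
$\phi(u_-)U_{u_-}$ (appendix \ref{app:pointer}). Plancherel's theorem then gives
\begin{equation}
J\equiv\av{e^{-\beta(w-\Delta F)}}_\Lambda
=\frac{1}{Z_\tau}\int du\,\mu(u)\,\hs{U_{u_-}e^{-\beta H(0)/2}}^2. \label{eq:J}
\end{equation}

\subsection{Integral fluctuation relation}

We compare $U_\zeta$ with
\begin{equation}
V_\zeta=e^{-i\zeta H(\tau)}\,U\,e^{i\zeta H(0)}. \label{eq:V}
\end{equation}
The unitary $V_P$ describes a pointer that is coupled to the full energy before and after
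the protocol, which is a known implementation of TEMA \cite{Roncaglia,Aspects}. Define the
entire function
\begin{equation}
D(\zeta)=U_\zeta^{\phantom{1}}\!\!{}'\,-1,\qquad
U'_\zeta\equiv e^{i\zeta H(\tau)}U_\zeta\,e^{-i\zeta H(0)}U^\dagger ,
\label{eq:Ddef}
\end{equation}
that is,
\begin{equation}
D(\zeta)=e^{i\zeta H(\tau)}\,(U_\zeta-V_\zeta)\,e^{-i\zeta H(0)}U^\dagger. \label{eq:D}
\end{equation}
It is bounded on horizontal strips, and $1+D(u)$ is unitary for real $u$. It also has a
double zero at the origin. Indeed $U_0=V_0$, and first-order perturbation theory gives
\begin{equation}
\partial_\zeta U_\zeta\big|_0=-iU\int_0^\tau dt\,U_0^\dagger(t,0)\dot H(t)U_0(t,0)
=-i\bigl[H(\tau)U-UH(0)\bigr]=\partial_\zeta V_\zeta\big|_0 , \label{eq:firstlaw}
\end{equation}
because the integrand is the time derivative of $U_0^\dagger(t,0)H(t)U_0(t,0)$.

Put $f(\zeta)=\Tr\rho_\tau D(\zeta)$. Up to unitary factors on both sides,
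$\rho_\tau^{1/2}[1+D(u_-)]$ equals $Z_\tau^{-1/2}U_{u_-}e^{-\beta H(0)/2}$. Hence
(\ref{eq:J}) becomes
\begin{equation}
J=1+2\,\mathrm{Re}\int du\,\mu(u)f(u_-)+\int du\,\mu(u)\,\hs{\rho_\tau^{1/2}D(u_-)}^2.
\label{eq:expand}
\end{equation}
To evaluate the middle term we introduce
\begin{equation}
\nu(\zeta)=\frac{\pi}{2\beta\sinh^2(\pi\zeta/\beta)},\qquad\text{for which}\qquad
\nu(u_-)=-\mu(u).
\end{equation}
The only pole of $\nu$ in the strip $-\beta/2\leq\mathrm{Im}\,\zeta\leq0$ is the double pole
at the origin, and it is cancelled by the zero of $f$. Thus $\nu f$ is analytic on the strip
and decays exponentially along it. By Cauchy's theorem,
\begin{equation}
\int du\,\mu(u)f(u_-)=-\int du\,\nu(u)f(u). \label{eq:cauchy}
\end{equation}
On the real axis unitarity gives $D+D^\dagger=-DD^\dagger$, so that
$-2\,\mathrm{Re}f(u)=\hs{\rho_\tau^{1/2}D(u)}^2$. Inserting this in (\ref{eq:expand}) and
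using (\ref{eq:D}), we obtain \emph{for every system and every protocol}
\begin{equation}
\boxed{\;\av{e^{-\beta(w-\Delta F)}}_\Lambda=1+R_1+R_2\;} \label{eq:main}
\end{equation}
with the non-negative remainders
\begin{align}
R_1&=e^{\beta\Delta F}\int du\,\mu(u)\,\hs{(U_{u_-}-V_{u_-})\rho_0^{1/2}}^2, \label{eq:R1}\\
R_2&=\int du\,\nu(u)\,\hs{\rho_\tau^{1/2}(U_u-V_u)}^2. \label{eq:R2}
\end{align}

In particular $J\geq1$. The Jarzynski equality holds if and only if $U_u=V_u$ for all $u$,
that is, if the power meter and the TEMA meter perform the same operation. This is the case
when $[H_0,X]=0$.

For a sudden quench $U_\zeta=e^{-i\zeta[\lambda(\tau)-\lambda(0)]X}$, and (\ref{eq:J})
reduces to the trace in (\ref{eq:zeno}). The inequality of \cite{VWT} is thus recovered
together with its exact remainder. This case also provides a check. Take
$H(0)=\omega\sigma_z/2$ and $H(\tau)=H(0)+a\sigma_x$. To leading order in $\beta$, one has
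$\hs{\rho_\tau^{1/2}D(\zeta)}^2=|\zeta|^4a^2\omega^2/4$. The moments
\begin{equation}
\int du\,\mu\,u^2=\frac{\beta^2}{12},\qquad\int du\,\mu\,u^4=\frac{7\beta^4}{240},\qquad
\int du\,\nu\,u^4=\frac{\beta^4}{30} \label{eq:moments}
\end{equation}
give $R_1+R_2=(\frac1{30}+\frac1{120})\beta^4a^2\omega^2=\beta^4a^2\omega^2/24$. This agrees
with the expansion of the directly computed value
$J=\cosh(\beta a)\cosh(\beta\omega/2)/\cosh(\beta\sqrt{a^2+\omega^2/4})$.

\section{Work statistics from TEMA and power measurements}\label{sec:tema}

The backward protocol is $\bar H(t)=\Theta H(\tau-t)\Theta^{-1}$, where $\Theta$ is the
anti-unitary time reversal operator. It starts from $\Theta\rho_\tau\Theta^{-1}$ and uses
the same pointer state. We mark its quantities with a bar. Applying (\ref{eq:main}) in both
directions encloses the free energy difference:
\begin{equation}
-\beta^{-1}\ln\av{e^{-\beta w}}_\Lambda\;\leq\;\Delta F\;\leq\;
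\beta^{-1}\ln\av{e^{-\beta w}}_{\bar\Lambda}. \label{eq:bracket}
\end{equation}
The width of this interval is $\beta^{-1}\ln(1+\eta)$, where
\begin{equation}
\eta=\av{e^{-\beta w}}_\Lambda\av{e^{-\beta w}}_{\bar\Lambda}-1=J\bar J-1
\geq(J-1)+(\bar J-1). \label{eq:eta}
\end{equation}
The number $\eta$ is determined by the pointer readings alone. We now show that it controls
the entire work distribution.

For non-negative functions we use the Hellinger distance, defined by
$d^2(g_1,g_2)=\int dw\,(\sqrt{g_1}-\sqrt{g_2})^2$. For pdfs, $d$ is an upper bound on the
total variation distance, and hence on the Kolmogorov-Smirnov distance. Replacing $U_u$ by
$V_u$ in (\ref{eq:pdf}) gives
\[
\tilde M(w)=\sum_{m,n}\psi\bigl(w-e_m(\tau)+e_n(0)\bigr)\,\Pi_m(\tau)U\Pi_n(0),
\]
where $e_n(t)$ and $\Pi_n(t)$ are the eigenvalues and eigenprojections of $H(t)$. Because
$\rho_0$ commutes with $\Pi_n(0)$, the corresponding pdf is the TEMA pdf $p_{\Lambda e}$
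seen at the resolution of the pointer,
\begin{equation}
\tilde p_\Lambda(w)=\hs{\tilde M(w)\rho_0^{1/2}}^2
=\int dw'\,|\psi(w-w')|^2\,p_{\Lambda e}(w'). \label{eq:smeared}
\end{equation}
By (\ref{eq:sym}) and the Crooks relation for $p_{\Lambda e}$, the pair $\tilde p_\Lambda$,
$\tilde p_{\bar\Lambda}$ obeys (\ref{eq:crooks}) exactly.

The triangle inequality gives
$|\sqrt{p_\Lambda}-\sqrt{\tilde p_\Lambda}|\leq\hs{(M-\tilde M)\rho_0^{1/2}}$ at each $w$. We
square this and integrate, first without and then with the weight $e^{-\beta(w-\Delta F)}$.
Plancherel's theorem yields
\begin{gather}
d^2(p_\Lambda,\tilde p_\Lambda)\leq\int du\,\mu(u)\,\hs{(U_u-V_u)\rho_0^{1/2}}^2,
\label{eq:hel}\\
d^2\bigl(e^{-\beta(w-\Delta F)}p_\Lambda,\;e^{-\beta(w-\Delta F)}\tilde p_\Lambda\bigr)
\leq R_1. \label{eq:heltilt}
\end{gather}
For real $u$, (\ref{eq:U}) and (\ref{eq:V}) imply
$\bar U_u=\Theta U_{-u}^\dagger\Theta^{-1}$ and $\bar V_u=\Theta V_{-u}^\dagger\Theta^{-1}$.
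Since $\mu$ is even and $\mu\leq\nu$, the backward version of (\ref{eq:hel}) reads
\begin{equation}
d^2(p_{\bar\Lambda},\tilde p_{\bar\Lambda})
\leq\int du\,\mu(u)\,\hs{\rho_\tau^{1/2}(U_u-V_u)}^2\leq R_2. \label{eq:helback}
\end{equation}
Exchanging the two protocols gives $d^2(p_\Lambda,\tilde p_\Lambda)\leq\bar R_2$. With
(\ref{eq:eta}) it follows that
\begin{equation}
d^2(p_\Lambda,\tilde p_\Lambda)+d^2(p_{\bar\Lambda},\tilde p_{\bar\Lambda})\leq\eta .
\label{eq:cert}
\end{equation}
Agreement with TEMA can therefore be certified without measuring any energy.

Next we join (\ref{eq:heltilt}) and (\ref{eq:helback}) by the triangle inequality for $d$,
using the Crooks relation for $\tilde p$. Since
$(\sqrt{R_1}+\sqrt{R_2})^2\leq2(R_1+R_2)$, the result is
\begin{equation}
\int dw\left(\sqrt{e^{-\beta(w-\Delta F)}p_\Lambda(w)}-\sqrt{p_{\bar\Lambda}(-w)}\right)^2
\leq2(J-1)\leq2\eta. \label{eq:stable}
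\end{equation}
This is a Crooks-type relation for the measured pdfs, with an error bound that is itself
measurable. For this meter an approximate Jarzynski equality implies an approximate Crooks
relation, which reverses the usual order of the two.

It remains to see when $\eta$ is small. Let $\Gamma$ be the total variation of the power
operator. It is $\int_0^\tau dt\,\op{\ddot H}$ plus the norms of all jumps of $\dot H$,
including those at switching on and off. Restoring $\hbar$ for a moment, put
\begin{equation}
\epsilon=\hbar\beta^2\Gamma .
\end{equation}
In appendix \ref{app:error} we prove that
\begin{equation}
\op{U_u-V_u}\leq\Gamma u^2/2\qquad(u\ \text{real}) \label{eq:real}
\end{equation}
and that, for $\epsilon\leq1$,
\begin{equation}
0\leq J-1\leq\tfrac15\,e^{2\beta\ell}\,\epsilon^2. \label{eq:Jbound}
\end{equation}
The same bound holds for $\bar J$, so the interval (\ref{eq:bracket}) is then no wider than
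$2e^{2\beta\ell}\epsilon^2/(5\beta)$. From (\ref{eq:hel}), (\ref{eq:real}) and
(\ref{eq:moments}) we also find, for any $\epsilon$ and $\ell$,
\begin{equation}
d^2(p_\Lambda,\tilde p_\Lambda)\leq\tfrac{7}{960}\,\epsilon^2. \label{eq:dbound}
\end{equation}
The backaction is bounded as well. The final state of the system is
$\int du\,\mu\,U_u\rho_0U_u^\dagger$, while $V_u\rho_0V_u^\dagger$ has the same final energy
populations as $U\rho_0U^\dagger$. The monitored and unmonitored populations thus differ in
total variation by at most $\int du\,\mu\op{U_u-V_u}\leq\epsilon/24$.

If a protocol of fixed shape is stretched in time, $\ell$ stays constant and
$\epsilon\propto1/\tau$. The free energy error is then $O(\tau^{-2})$, whereas the error in
(\ref{eq:zeno}) does not depend on $\tau$. For $H=H_0+\lambda X$, both $\ell$ and $\Gamma$
are fixed by $\lambda(t)$ and $\op{X}$, so the bounds are uniform in $H_0$ and need no
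adiabatic condition. In particular $H_0$ may include an arbitrarily large and strongly
coupled bath, which the meter never touches. In that case $\Delta F$ is the free energy
change of the open system \cite{Open}.

\subsection{Landau-Zener}

For $H(t)=\Delta\sigma_x+vt\sigma_z/2$ with $|t|\leq\tau/2$, the power operator changes only
at the two ends, and $\Gamma=v$. The TEMA work values are $0$ and $\pm E_{\max}$, with
$E_{\max}=2\sqrt{(v\tau/4)^2+\Delta^2}$. We take the low-temperature parameters of
\cite{VWT}, namely $v=5\Delta^2$, $\tau=20/\Delta$ and $\beta E_{\max}=10$. This sweep is far
from adiabatic, since the Landau-Zener probability is $e^{-2\pi/5}\approx0.28$. TEMA puts a
weight of about $0.7$ at $w=0$, where the Zeno limit has no weight at all.

For these parameters $\epsilon<0.2$. By (\ref{eq:dbound}), the Kolmogorov-Smirnov distance
between the power-based pdf and the broadened TEMA pdf (\ref{eq:smeared}) is below $0.018$.
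The meter changes the final populations by less than $0.009$. The TEMA work values are more
than four pointer standard deviations apart, so the meter distinguishes them. The bound
(\ref{eq:Jbound}) is not informative in this example, because $\beta\ell\approx10$.

\section{General linear detectors of power}\label{sec:general}

We now ask how much freedom there is in the choice of detector.

\subsection{Sequences of pointers}

Divide $[0,\tau]$ into $N$ fixed intervals. During the $j$th interval, couple a pointer
$(Q_j,P_j)$ as in (\ref{eq:coupling}), and let $w$ be the final value of $Q=\sum_jQ_j$. The
pointers start uncorrelated with the system in an arbitrary joint state $\sigma$, which may
be mixed or entangled but does not depend on the protocol. Product states describe repeated
unsharp measurements of power of the type considered in \cite{VWT}. We assume only that
$C=\Tr\sigma e^{-\beta Q}$ is finite. When all $H(t)$ commute,
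$\av{e^{-\beta w}}=Ce^{-\beta\Delta F}$. The calibrated form of the inequality is therefore
\begin{equation}
\av{e^{-\beta w}}\geq C\,e^{-\beta\Delta F}. \label{eq:calib}
\end{equation}
Let $m$ be the joint distribution of the momenta $\mathbf u=(u_1,\dots,u_N)$ in the tilted
state $e^{-\beta Q/2}\sigma e^{-\beta Q/2}/C$. By appendix \ref{app:pointer}, (\ref{eq:J})
generalizes to
\begin{equation}
\av{e^{-\beta w}}=C\int m(d\mathbf u)\,\hs{U_{\mathbf u_-}\rho_0^{1/2}}^2, \label{eq:Jgen}
\end{equation}
where $U_{\mathbf u_-}$ solves (\ref{eq:U}) with $\zeta=u_j-i\beta/2$ in the $j$th interval.

We claim that \emph{(\ref{eq:calib}) holds for all protocols $H(t)$ if and only if, under
$m$, all momenta coincide and their common value has the density $\mu$}. Sufficiency follows
from section \ref{sec:meter}, because (\ref{eq:Jgen}) then reduces to the integral in
(\ref{eq:J}). For necessity it is enough to use two-level systems.

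Any piecewise linear path $h(t)$ of hermitian matrices is the Heisenberg picture Hamiltonian
of some protocol. To see this, solve $i\dot W=Wh$ with $W(0)=1$ and set $H=WhW^\dagger$.
Then $W$ is the propagator of $H$, and $\dot H=W\dot hW^\dagger$. Let $h$ start at
$-A_0/\beta$ and make successive linear steps $-A_1/\beta,\dots,-A_n/\beta$, each inside one
interval. Solving (\ref{eq:U}) in the interaction picture turns (\ref{eq:calib}) into
\begin{equation}
\int m(d\mathbf u)\,\hs{e^{z_nA_n}\cdots e^{z_1A_1}e^{A_0/2}}^2
\geq\Tr e^{A_0+A_1+\dots+A_n}. \label{eq:matrix}
\end{equation}
Here $z_r=\frac12+iu_j/\beta$ if step $r$ lies in interval $j$.

First take $A_0=\sigma_z$, a step $b\sigma_x$ in interval $j$, and steps $-b\sigma_x$ and
$\sigma_z$ in a later interval $k$. Then (\ref{eq:matrix}) reads
\[
2\cosh2-4\sinh^2(1)\int m(d\mathbf u)\,\sin^2\frac{b(u_j-u_k)}{\beta}\geq2\cosh2 .
\]
The sine must vanish almost surely. The choices $b=1$ and $b=\sqrt2$ together force
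$u_j=u_k$. So there is a single momentum $u$, and we write $z=\frac12+iu/\beta$.

Now let $A=\mathrm{diag}(0,x)$ and $S=i\sigma_y$. Take $A_0$ arbitrary,
$A_1=e^{\theta S}Ae^{-\theta S}$ and $A_2=-A$. At $\theta=0$ both sides of (\ref{eq:matrix})
equal $\Tr e^{A_0}$, so their derivatives in $\theta$ must agree there. The derivative of
$e^{-zA}e^{\theta S}e^{zA}e^{-\theta S}$ is bounded uniformly in $u$ and $\theta$, and we may
differentiate under the integral:
\[
\int m(du)\,\Tr e^{A_0}\bigl(e^{-zA}Se^{zA}-e^{z^*A}Se^{-z^*A}\bigr)=\Tr e^{A_0}[S,A].
\]
The matrices $e^{A_0}$ span all $2\times2$ matrices, so the two matrices multiplying
$e^{A_0}$ are equal. Their $(1,2)$ elements give
\begin{equation}
\int m(du)\,e^{iux/\beta}=\frac{x/2}{\sinh(x/2)}\qquad\text{for all real }x\neq0.
\label{eq:fourier}
\end{equation}
This is the Fourier transform of $\mu$, which proves the claim.

Gaussian pointer states are thereby excluded, and so are two or more independent pointers.
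The state (\ref{eq:phi}) is not the only admissible one, since only the tilted momentum
distribution is fixed. For example, $\psi(q)\propto\beta q/\sinh\beta q$ has
$\phi(u)\propto\cosh^{-2}(\pi u/2\beta)$ and $|\phi(u_-)|^2\propto\mu(u)$, so it obeys
(\ref{eq:calib}), with $C=3$. No detector of this class turns (\ref{eq:calib}) into an
equality for all protocols. For a single step the left side of (\ref{eq:matrix}) is
$\Tr e^{A_1}e^{A_0}$ whatever $m$ is, and this exceeds the right side for $A_0=\sigma_z$,
$A_1=\sigma_x$.

Equation (\ref{eq:matrix}) also shows the relation to \cite{SBT}. There it is proved that,
for hermitian $B_k$ and Schatten norms with $r\geq1$,
\[
\ln\Bigl\lVert\exp\sum_kB_k\Bigr\rVert_r\leq\int dt\,\frac{\pi}{2(\cosh\pi t+1)}\,
\ln\Bigl\lVert\prod_ke^{(1+it)B_k}\Bigr\rVert_r .
\]
The weight becomes $\mu$ under $t=2u/\beta$. With $r=2$, $B_k=A_k/2$ and Jensen's
inequality, this gives (\ref{eq:matrix}) for $m=\mu$. Once the pointer is known, the bare
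inequality $J\geq1$ can therefore also be deduced from \cite{SBT}. The exact remainder, on
which section \ref{sec:tema} rests, and the uniqueness of the weight are to our knowledge
new.

The condition (\ref{eq:fourier}) has a statistical cost. Its right side decays as
$xe^{-x/2}$. Its left side is the overlap of the (purified) tilted wave function with its
translate by $x/\beta$. Inserting the factors $e^{\mp\beta Q/2}$ and using the Cauchy-Schwarz
inequality bounds this overlap by $C^{-1}(\Tr\sigma e^{-2\beta Q})^{1/2}e^{-x/2}$. Hence
$\Tr\sigma e^{-2\beta Q}=\infty$ for every admissible detector. For the state (\ref{eq:phi}),
$\av{e^{-s\beta w}}$ is finite for all $0\leq s<2$ (appendix \ref{app:pointer}). Sample
averages of $e^{-\beta w}$ thus converge, but error bars based on their variance do not
apply.

\subsection{Continuous measurements}

The stochastic master equation used in \cite{VWT} describes the limit of many independent
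Gaussian pointers. For a measurement of $X$ with strength $\kappa$ it reads \cite{Jacobs}
\begin{align*}
d\rho&=-i[H,\rho]\,dt-\kappa[X,[X,\rho]]\,dt
+\sqrt{2\kappa}\,\bigl(\{X,\rho\}-2\av{X}\rho\bigr)\,dB,\\
dw&=\dot\lambda\,\bigl(\av{X}\,dt+dB/\sqrt{8\kappa}\bigr),
\end{align*}
where $B$ is a Wiener process. Let $C_t=\exp[\beta^2\int_0^t dt'\,\dot\lambda^2/16\kappa]$,
and let $\varrho$ be the noise average of $e^{-\beta w}\rho/C_t$. It\=o's rule gives
\begin{equation}
\dot\varrho=-i[H,\varrho]-\kappa[X,[X,\varrho]]-\tfrac12\beta\dot\lambda\{X,\varrho\}.
\end{equation}
Take $H=\Delta\sigma_x+\lambda\sigma_z$ with $\Delta\neq0$, $X=\sigma_z$, and $\lambda$ a
fixed smooth function of $t/\tau$. Writing
$\varrho=(r_0+\mathbf r\cdot\boldsymbol\sigma)/2$, we have
\[
\dot r_0=-\beta\dot\lambda r_z,\qquad
\dot{\mathbf r}=\mathcal A\mathbf r-\beta\dot\lambda r_0\mathbf e_z,\qquad
\mathcal A\mathbf r=2(\Delta,0,\lambda)\times\mathbf r-4\kappa(r_x,r_y,0).
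\]
Since $\mathbf r\cdot\mathcal A\mathbf r=-4\kappa(r_x^2+r_y^2)\leq0$, the vector
$(r_0,\mathbf r)$ is bounded uniformly in $\tau$. The same identity shows that $\mathcal A$
is invertible, because $\mathcal A\mathbf r=0$ forces $r_x=r_y=0$ and then $\Delta r_z=0$.
Therefore
\[
r_0(\tau)-1=-\beta\int_0^\tau dt\,\dot\lambda\;\mathbf e_z\cdot\mathcal A^{-1}
\bigl(\dot{\mathbf r}+\beta\dot\lambda r_0\mathbf e_z\bigr).
\]
After the first term is integrated by parts, the boundary terms are $O(1/\tau)$ and the
integrand is $O(1/\tau^2)$. It follows that
\begin{equation}
\av{e^{-\beta w}}=C_\tau\,r_0(\tau)=1+O(1/\tau),
\end{equation}
regardless of $\Delta F$. If $|\lambda(\tau)|>|\lambda(0)|$, then $e^{-\beta\Delta F}>1$. So
at every fixed $\kappa>0$, slow enough protocols violate the inequality in (\ref{eq:zeno}),
with or without calibration. In the same limit the meter of section \ref{sec:meter} becomes
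exact.

\section{Conclusion}\label{sec:conclusion}

Whether power measurements yield useful work statistics depends on the detector. With one
pointer in the state (\ref{eq:phi}), the inequality found in \cite{VWT} for frozen dynamics
holds for all protocols, and its remainder is exactly a squared distance from TEMA. Forward
and backward readings then enclose $\Delta F$, bound the violation of the Crooks relation and
certify agreement with TEMA, with no knowledge of $H_0$. Among linearly coupled pointers, the
inequality dictates a static backaction with the tilted distribution $\mu$, and a universal
equality is impossible.

There are limitations. The pointer must be matched to the temperature, and it does not
resolve features narrower than about $2k_BT$. The relations concern exact averages, and the
exponential average has heavy-tailed sampling errors. Our proofs are for finite-dimensional
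systems. Finally, the necessity statement of section \ref{sec:general} uses two-level
protocols with several control parameters, and we have not determined whether protocols of
the form $H_0+\lambda(t)X$ alone already force the same conclusion.

\appendix

\section{Exponential averages and the pointer state}\label{app:pointer}

Let $F(\zeta_1,\dots,\zeta_N)$ be an entire matrix-valued function that is bounded whenever
the imaginary parts of its arguments are bounded. The propagators $U$, $V$ and their
difference are of this type. With $Q=\sum_jQ_j$, and $\mathbf P+s$ denoting a shift of every
momentum by $s$, we have $e^{-isQ}F(\mathbf P)=F(\mathbf P+s)e^{-isQ}$ for real $s$. Let
$\Psi$ be a vector of system and pointers in the domain of $e^{-\beta Q/2}$, and let $\chi$
have compact support in the pointer positions. Both sides of
\[
\langle e^{is^*Q}\chi\,|\,F(\mathbf P)\Psi\rangle
=\langle\chi\,|\,F(\mathbf P+s)\,e^{-isQ}\Psi\rangle
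\]
are analytic for $-\beta/2<\mathrm{Im}\,s<0$ and continuous on the closed strip. They agree
for real $s$, and hence at $s=-i\beta/2$. As $\chi$ is arbitrary,
\begin{equation}
e^{-\beta Q/2}F(\mathbf P)\Psi=F(\mathbf P-i\beta/2)\,e^{-\beta Q/2}\Psi. \label{eq:tilt}
\end{equation}
Taking squared norms and averaging over the eigenvectors of $\rho_0\otimes\sigma$ gives
(\ref{eq:Jgen}). It also gives the weighted Plancherel formulas used in (\ref{eq:J}) and
(\ref{eq:heltilt}).

We turn to the state (\ref{eq:phi}). The integral converges and defines an analytic function
for $-\beta<\mathrm{Im}\,u<\beta/2$. The standard integral
\[
\ln\cosh\frac{\pi u}{\beta}=\int_0^\infty\frac{dk}{k}\,\frac{1-\cos ku}{\sinh(\beta k/2)}
\]
gives, for real $u$ and $|y|<3\beta/4$,
\begin{equation}
\ln\frac{|\phi(u-i\beta/4+iy)|}{\sqrt{\mu(u)}}
=\int_0^\infty\frac{dk}{k}\,\cos ku\;
\frac{\cosh ky-\cosh(\beta k/4)}{\sinh(\beta k/2)\cosh(\beta k/4)}. \label{eq:modulus}
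\end{equation}
The right side vanishes at $y=\pm\beta/4$, which proves (\ref{eq:mu}). It is bounded on every
closed substrip, so $\phi$ decays exponentially there and the contour in its Fourier integral
can be shifted. Consequently $e^{-s\beta q/2}\psi(q)$ is square integrable for $0\leq s<2$,
with Fourier transform $\phi(u-is\beta/2)$. By (\ref{eq:tilt}) with $s\beta$ in place of
$\beta$, $\av{e^{-s\beta w}}$ is finite in this range. Since $\phi$ is an even function of
$u+i\beta/4$, we have $\phi(u_-)=\phi(-u)$, which is (\ref{eq:sym}).

On the real axis write $\phi=\sqrt\mu\,e^{-i\vartheta}$. From (\ref{eq:phi}),
\[
\frac{d\vartheta}{du}=\int_0^\infty dk\,\frac{\cos ku}{2\cosh^2(\beta k/4)}
=\frac{4\pi u}{\beta^2\sinh(2\pi u/\beta)}\in(0,2/\beta].
\]
The mean of $Q=i\partial_u$ is the $\mu$-average of $d\vartheta/du$. The variance of $Q$ is
$\int du\,(\partial_u\sqrt\mu)^2=\pi^2/(3\beta^2)$ plus the variance of $d\vartheta/du$,
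which is at most $1/\beta^2$. The sum is below $(2.1/\beta)^2$.

\section{Distance between the power and TEMA propagators}\label{app:error}

Suppose first that $H$ is smooth and that $\dot H(0)=\dot H(\tau)=0$. Then
$\op{\dot H(t)}\leq\Gamma/2$. Put $G=H(t)+\zeta\dot H(t)$. At fixed $t$, define the entire
function $K_t(\zeta)$ by
\[
i\partial_\zeta K_t=GK_t,\qquad K_t(0)=1 .
\]
At $t=0$ and $t=\tau$ it equals $e^{-i\zeta H(t)}$. The operator
$\Omega_t=\partial_tK_t+iGK_t-iK_tH(t)$ vanishes at $\zeta=0$. Direct differentiation gives
$\partial_\zeta\Omega_t=-iG\Omega_t-i\zeta\ddot HK_t$, so that
\begin{equation}
\Omega_t(\zeta)=-i\int_0^\zeta ds\;s\,K_t(\zeta)K_t(s)^{-1}\ddot H(t)K_t(s)
\label{eq:Omega}
\end{equation}
along any path. The time derivative of $U_\zeta(\tau,t)K_t(\zeta)U_0(t,0)$ is
$U_\zeta(\tau,t)\Omega_t(\zeta)U_0(t,0)$. Integrating it, we find
\begin{equation}
(V_\zeta-U_\zeta)\,e^{-i\zeta H(0)}
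=\int_0^\tau dt\;U_\zeta(\tau,t)\,\Omega_t(\zeta)\,U_0(t,0). \label{eq:duhamel}
\end{equation}
For real $\zeta=u$ all propagators are unitary and
$\op{\Omega_t}\leq\op{\ddot H}u^2/2$. This proves (\ref{eq:real}). With
(\ref{eq:moments}) it gives
\begin{equation}
R_2\leq\epsilon^2/120. \label{eq:R2bound}
\end{equation}

For $\zeta=u_-$ we use the path that runs vertically from $0$ to $-i\beta/2$ and then
horizontally to $u_-$. On it, $\int|s|\,|ds|\leq(|u|+\beta/2)^2/2$. The operator in
(\ref{eq:Omega}) is the propagator along this path with $\ddot H$ inserted at the point $s$.

On the vertical part, $s=-iy$ and $\partial_yK_t=(-H+iy\dot H)K_t$. By the Trotter formula
this part is a limit of products of unitaries and factors $e^{-\delta_jH(t)}$, with
$\delta_j>0$ and $\sum_j\delta_j=\beta/2$. Such a factor has Schatten norm
$Z_t^{\delta_j/\beta}$ for the index $\beta/\delta_j$. On the horizontal part,
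$s=x-i\beta/2$ and $\partial_xK_t=[-i(H+x\dot H)-\beta\dot H/2]K_t$. The operator norms of
its pieces therefore have a product of at most $e^{\beta|u|\Gamma/4}$. H\"older's inequality
for Schatten norms now gives
\[
\hs{K_t(u_-)K_t(s)^{-1}\ddot HK_t(s)}\leq\op{\ddot H}\,Z_t^{1/2}\,e^{\beta|u|\Gamma/4}.
\]
Moreover $Z_t\leq e^{\beta\ell}Z_\tau$, because $\op{H(t)-H(\tau)}\leq\ell$. Together with
(\ref{eq:Ubound}) and (\ref{eq:duhamel}) this yields
\begin{equation}
Z_\tau^{-1/2}\,\hs{(U_{u_-}-V_{u_-})e^{-\beta H(0)/2}}
\leq\frac{\Gamma}{2}\,e^{\beta\ell}\,(|u|+\beta/2)^2\,e^{\beta|u|\Gamma/4}.
\label{eq:complex}
\end{equation}
We square this, use $\mu(u)\leq(2\pi/\beta)e^{-2\pi|u|/\beta}$ and substitute $y=|u|/\beta$.
For $\epsilon\leq1$ and $c=2\pi-\frac12$,
\begin{align*}
R_1&\leq\pi\epsilon^2e^{2\beta\ell}\int_0^\infty dy\,\bigl(y+\tfrac12\bigr)^4e^{-cy}\\
&=\pi\epsilon^2e^{2\beta\ell}
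\left(\frac1{16c}+\frac1{2c^2}+\frac3{c^3}+\frac{12}{c^4}+\frac{24}{c^5}\right)
\leq0.18\,\epsilon^2e^{2\beta\ell}.
\end{align*}
Adding (\ref{eq:R2bound}) proves (\ref{eq:Jbound}).

For a general protocol, extend $H$ by constants outside $[0,\tau]$ and convolve it with a
smooth probability density supported in $[-\delta,\delta]$. The resulting protocol on
$[-\delta,\tau+\delta]$ is of the type just treated. It has the same end points, and neither
$\ell$ nor $\Gamma$ is larger. As $\delta\to0$, $H$ converges uniformly and $\dot H$
converges in $L^1$, so $U_\zeta$ and $V_\zeta$ converge for each $\zeta$. The bounds
(\ref{eq:real}) and (\ref{eq:complex}) pass to the limit, and with them (\ref{eq:Jbound}).

\end{document}
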